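\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\LL{\mathcal{L}}
\def\g{\mathsf{g}}
\renewcommand{\div}{\mathrm{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Predator-prey models: uniform Lipschitz estimates]{Predator-prey models with competition: \\ Lipschitz estimates for any number of predators \\ and any reciprocal competition matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the elliptic system of Berestycki and Zilio for one prey and $N$ competing groups of predators. The competition rates are only required to satisfy $0\le b_{ij}\le Kb_{ji}$. We prove that the sum of the lengths of the gradients of all the predator densities is at most $C\sqrt K$ times their total mass, up to the boundary, with $C$ independent of $N$ and of the matrix $(b_{ij})$. This follows from a local estimate for competition-diffusion systems, in which we show that the factor $\sqrt K$ is optimal.
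\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the non negative solutions $(w_1,\dots,w_N,u)$ of
\begin{equation}\label{model}
\begin{cases}
-d_i\Delta w_i=\big(-\omega_i+k_iu-\sum_{j=1}^N b_{ij}w_j\big)w_i&\text{in }\Omega\\
-D\Delta u=\big(\lambda-\mu u-\sum_{i=1}^Nk_iw_i\big)u&\text{in }\Omega\\
\partial_\nu w_i=\partial_\nu u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $u$ is the density of the prey, and the $w_i$ are the densities of the groups of predators. We look for estimates that depend neither on $N$ nor on the sizes of the constants $b_{ij}$. We fix $\delta\in(0,1)$ and suppose that
\begin{equation}\label{unif}
\delta\le D,\,\lambda,\,\mu,\,d_i,\,\omega_i,\,k_i\le 1/\delta .
\end{equation}
Our only hypothesis on the competition is that it is reciprocal: for some $K\ge1$,
\begin{equation}\label{recip}
0\le b_{ij}\le K\,b_{ji}\qquad\text{for all }i,j.
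\end{equation}
Thus the graph of the interactions is arbitrary, and different pairs may compete at unrelated rates. Every symmetric matrix with non negative entries satisfies \eqref{recip} with $K=1$.

\begin{theorem}\label{thm main}
Let $\Omega\subset\R^n$ be a bounded smooth domain. There is $C=C(\delta,\Omega)$ such that, for every $N$ and all coefficients satisfying \eqref{unif} and \eqref{recip}, every non negative solution of \eqref{model} of class $C^2(\overline\Omega)$ satisfies $u\le\lambda/\mu$, $\sum_iw_i\le C$ and
\begin{equation}\label{main est}
\sup_{\overline\Omega}\ \sum_{i=1}^N\big(w_i+|\nabla w_i|\big)\le C\sqrt K\int_\Omega\sum_{i=1}^Nw_i .
\end{equation}
Moreover $\|u\|_{C^{2,\alpha}(\overline\Omega)}\le C(\alpha,\delta,\Omega)\sqrt K$ for every $\alpha\in(0,1)$.
\end{theorem}

Berestycki and Zilio \cite[Theorem 1.1]{BZ} treated the case $b_{ii}=0$ and $b_{ij}=\beta a_{ij}$ for $i\ne j$, with $a_{ij}=a_{ji}\in[\delta,1/\delta]$. They bounded the $w_i$ and their weighted sums in $C^{0,\alpha}$, $\alpha<1$, uniformly in $\beta$ and $N$. In \cite[Remark 1.4]{BZ} they asked whether a Lipschitz bound holds uniformly in $N$, and whether the symmetry can be removed. Theorem \ref{thm main} with $K=\delta^{-2}$ answers both questions positively, since \eqref{main est} controls the Lipschitz norm of $\sum_ic_iw_i$ for all $|c_i|\le1$. It also removes the requirement that all pairs compete at comparable rates. The Lipschitz class is the natural limit, because the gradients of segregated limits jump across the interfaces.

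The estimate is local in nature, and it only uses two differential inequalities.

\begin{theorem}\label{thm local}
Let $M\ge1$ and $\LL=\div(A\nabla\,\cdot\,)$, where $A$ is a symmetric $M$-Lipschitz matrix field on $B_1\subset\R^n$ with eigenvalues in $[1/M,M]$. Assume \eqref{recip}. Let $w_1,\dots,w_N\ge0$ belong to $W^{2,p}_{\rm loc}(B_1)$ for all $p<\infty$ and satisfy
\begin{equation}\label{ineq}
\frac1M\,w_i\sum_jb_{ij}w_j-Mw_i\le\LL w_i\le M\,w_i\sum_jb_{ij}w_j+Mw_i\qquad\text{a.e.\ in }B_1 .
\end{equation}
Then
\[
\sup_{B_{1/2}}\sum_{i=1}^N|\nabla w_i|\le C(n,M)\,\sqrt K\int_{B_1}\sum_{i=1}^Nw_i .
\]
\end{theorem}

Our last result shows that the dependence on $K$ in Theorem \ref{thm local} is the right one. In particular, \eqref{recip} cannot be dropped there.

\begin{theorem}\label{thm sharp}
Let $n\ge2$. There is $c(n)>0$ such that for every $K>1$ one can find $N$, a matrix satisfying \eqref{recip}, and bounded positive solutions of $\Delta w_i=w_i\sum_jb_{ij}w_j$ in $B_1$, with
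\[
\sup_{B_{1/2}}\sum_{i=1}^N|\nabla w_i|\ge c(n)\sqrt K\int_{B_1}\sum_{i=1}^Nw_i .
\]
\end{theorem}

These examples are local and have many components. We do not claim that $\sqrt K$ is optimal for fixed $N$, or within the solutions of the Neumann problem \eqref{model}.

\begin{remark}
For fixed $N$, uniform H\"older bounds, and Lipschitz bounds for two components, go back to Conti, Terracini and Verzini \cite{CTV}. Lipschitz bounds under symmetry assumptions are due to Wang and Zhang \cite{WZ} and to Soave and Zilio \cite{SZ}. The closest result is that of Zexin Zhang \cite{Z}. It gives Lipschitz bounds, in the interior and for the Dirichlet problem, when $b_{ij}=a_{ij}\beta_{ij}$ with $a_{ij}>0$ not necessarily symmetric and $\beta_{ij}=\beta_{ji}>0$ of arbitrary sizes. It also allows other powers in the coupling and bounded source terms, which we do not consider. Its proof is a blow-up argument with $N$ fixed, and it does not say how the constant depends on $N$ or on the asymmetry. What is new here is the independence of $N$ and the sharp dependence on $K$.
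\end{remark}

\noindent\textbf{Structure of the paper.} In Section \ref{sec main} we deduce Theorem \ref{thm main} from Theorem \ref{thm local}. Section \ref{sec local} contains the proof of Theorem \ref{thm local}, which is direct and uses no blow-up. The examples are constructed in Section \ref{sec sharp}.

\section{Uniform bounds for the predator-prey system - Proof of Theorem \ref{thm main}}\label{sec main}

We will often use the local maximum principle \cite[Theorem 9.20]{GT}. If $\LL$ is as in Theorem \ref{thm local}, $w\ge0$ and $\LL w\ge-Mw$, then, for $r\le1$,
\begin{equation}\label{locmax}
\sup_{B_{3r/4}}w\le C(n,M)\fint_{B_r}w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm main} - $L^\infty$ bounds]
We argue as in \cite{BZ}. Since $-D\Delta u\le(\lambda-\mu u)u$, the maximum principle gives $u\le\lambda/\mu$. The function $S=Du+\sum_id_iw_i$ satisfies $\partial_\nu S=0$ and
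\[
-\Delta S\le\lambda u-\sum_i\omega_iw_i\le(\lambda+\delta^2D)u-\delta^2S .
\]
Hence $S\le C(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} - bounds on the derivatives]
As $u\le\delta^{-2}$, the $w_i$ satisfy \eqref{ineq} in $\Omega$ with $\LL=\Delta$ and $M=\delta^{-4}$.

Near a boundary point we use the coordinates $(x',t)\mapsto\phi(x')-t\nu(\phi(x'))$, where $\phi$ parametrizes $\partial\Omega$. The Laplacian becomes $J^{-1}\div(A\nabla\,\cdot\,)$, where the Jacobian $J>0$ and the matrix $A$ are smooth and the mixed $(x',t)$ entries of $A$ vanish. The boundary condition becomes $\partial_tw_i=0$ at $t=0$. We extend $J$, $A$ and $w_i$ evenly in $t$. The extended matrix is Lipschitz, the extended functions are $C^{1,1}$, and \eqref{ineq} holds in a full ball with $M=M(\delta,\Omega)$.

A dilation multiplies all the $b_{ij}$ by the same factor, so it preserves \eqref{recip}. Therefore \eqref{main est} follows from Theorem \ref{thm local}, from \eqref{locmax} and from a finite covering of $\overline\Omega$.

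Finally, the right hand side of the equation for $u$ is bounded, so $\|u\|_{C^1(\overline\Omega)}\le C$. By \eqref{main est} this right hand side then has Lipschitz norm at most $C\sqrt K$, and the Schauder estimates give the bound on $u$.
\end{proof}

\section{The local gradient estimate - Proof of Theorem \ref{thm local}}\label{sec local}

The idea is as follows. By the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}, the slope of a density can increase from one scale to the next smaller one only if the slopes of its competitors decrease. Reciprocity lets us charge the gain of each density to the losses of its competitors, in proportion to the fluxes they exchange. If only record values of the slopes are counted, the losses of each density form a telescopic sum, however many competitors it has. Since the supports are not disjoint, the monotonicity holds only up to errors. We absorb these by counting the records with a delay.

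We first normalize the problem. We discard the components that vanish identically. The others are positive by the strong maximum principle. Given $\bar x\in B_{1/2}$, we consider the functions
\[
(x,t_1,t_2)\mapsto w_i\Big(\bar x+\frac{A(\bar x)^{1/2}x}{30\sqrt M}\Big)\cosh t_1\qquad\text{on }B_7\subset\R^{n+2}.
\]
The factor $\cosh t_1$ absorbs the term $-Mw_i$ in \eqref{ineq}. After changing $n$ and $M$, and multiplying the $b_{ij}$ by a common factor, we may thus assume that $n\ge3$, $A(0)=\mathrm{Id}$, $w_i>0$ and
\begin{equation}\label{ineq2}
\frac1M\,w_i\sum_jb_{ij}w_j\le\LL w_i\le Mw_i\Big(1+\sum_jb_{ij}w_j\Big)\qquad\text{in }B_7 .
\end{equation}
In view of \eqref{locmax}, it is enough to prove that
\begin{equation}\label{goal}
\sum_i|\nabla w_i(0)|\le C\sqrt K\sum_im_i,\qquad m_i:=\sup_{B_6}w_i .
\end{equation}
Unless otherwise stated, the constants in this section depend only on $n$ and $M$.

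\subsection*{Monotonicity for a pair of densities}
For positive $f,g\in C^1(\partial B_1)$ we define $\gamma(f)\ge0$ and $\eps(f,g)\in(0,1]$ by
\[
\gamma(f)\big(\gamma(f)+n-2\big)=\frac{\|\nabla_\theta f\|^2}{\|f\|^2},\qquad \eps(f,g)=\frac{\int_{\partial B_1}fg}{\|f\|\,\|g\|},
\]
where $\nabla_\theta$ is the tangential gradient and the norms are those of $L^2(\partial B_1)$.

We need the Friedland--Hayman inequality \cite{FH} with a quadratic remainder and for overlapping functions. Both kinds of refinement are known: see \cite{AKN} for remainders and \cite{W} for overlaps. The reduction to a Gaussian problem is an idea of Beckner, Kenig and Pipher (see \cite[Chapter 12]{CS} and \cite{BJ}), and the use of opposite rearrangements comes from \cite{W}. We prove the precise form that we use.

\begin{lemma}\label{lem FH}
There are absolute constants $c_0\in(0,1/2]$ and $C$ such that, with $\Psi(t)=c_0t_+^2/(1+t_+)$,
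\[
\gamma(f)-\Psi\big(\gamma(f)-1\big)+\gamma(g)\ge2-C\eps(f,g)^{1/4}.
\]
\end{lemma}

For any $c_0\le1/2$, the function $\Psi$ is convex. Moreover $t\mapsto t-\Psi(t-1)$ is increasing, non negative for $t\ge0$, and larger than $2$ for $t\ge3$.

\begin{proof}
By these observations we may assume that $\gamma(f),\gamma(g)\le3$ and that $\eps=\eps(f,g)$ is smaller than an absolute constant.

Let $\g_n$ be the standard Gaussian measure on $\R^n$, and let $\g=\g_1$. Let $F$ and $G$ be the homogeneous extensions of $f$ and $g$ of degrees $\gamma(f)$ and $\gamma(g)$, normalized in $L^2(\g_n)$. We use polar coordinates and the identity $\int_0^\infty r^{s+1}e^{-r^2/2}dr=s\int_0^\infty r^{s-1}e^{-r^2/2}dr$ with $s=2\gamma+n-2$. This gives
\[
\int|\nabla F|^2d\g_n=\gamma(f),\qquad\int|\nabla G|^2d\g_n=\gamma(g).
\]
The Cauchy--Schwarz inequality in the radial variable gives $\int FG\,d\g_n\le\eps$.

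Let $U$ be the non decreasing function on $(\R,\g)$ with the same distribution as $F$. Let $V$ be the non increasing function with the same distribution as $G$. By Ehrhard's inequality \cite{E,CK}, these rearrangements do not increase the Gaussian Dirichlet integral. Also
\[
\g(U>s,V>t)=\big(\g_n(F>s)+\g_n(G>t)-1\big)_+\le\g_n(F>s,G>t).
\]
Hence
\[
\int U'^2d\g\le\gamma(f),\qquad\int V'^2d\g\le\gamma(g),\qquad\int UV\,d\g\le\eps .
\]

If $X$ is $C^1$ on an open interval and $\varphi$ is smooth with compact support in it, expanding $\int(\varphi'-X\varphi)^2d\g\ge0$ yields
\begin{equation}\label{barta}
\int\varphi'^2d\g\ge\int(-X'+tX-X^2)\varphi^2d\g .
\end{equation}
With $X=t/2$ we get, by density, $\int t^2U^2d\g\le14$. Therefore $\int_{-6}^6U^2d\g>1/2$ and $U(6)>1/2$. Likewise $V(-6)>1/2$.

On $[-7,7]$ the functions $U$ and $V$ are $\frac12$-H\"older continuous with an absolute constant. If $\min\{U,V\}=\sigma$ at a point of $[-6,6]$, then $UV\ge\sigma^2/4$ on an interval of length $\min\{1,c\sigma^2\}$ around it, and so $\sigma\le C\eps^{1/4}$. Since $\eps$ is small, $U-V$ changes sign on $[-6,6]$. Thus there is $\alpha\in(-6,6)$ with
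\[
\sigma:=U(\alpha)=V(\alpha)\le C\eps^{1/4}.
\]

Let $\kappa=\sqrt{2/\pi}$ and $R(s)=\int_0^\infty e^{-sz-z^2/2}dz$. Then $R$ is decreasing, $R(0)=1/\kappa$ and $R'=sR-1$. For $s>0$ set
\[
P(s)=\frac{2\kappa}{s^2}\int_0^szR(z)\,dz=\frac{2\kappa(s+R(s))-2}{s^2}.
\]
This function is decreasing, takes values in $(0,1)$, and solves $-P'+sP+2(1-P)/s=2\kappa$. With $s=t-\alpha>0$ and $X=1/s+\alpha P(s)/2$ we obtain
\[
-X'+tX-X^2=1+\kappa\alpha+\frac{\alpha^2}4\,P(2-P).
\]
The right hand side is bounded, so by density \eqref{barta} applies to $\varphi=(U-\sigma)_+$, which vanishes for $t\le\alpha$. We have $1-2\sigma\le\int\varphi^2d\g\le1$ and $\int_{-6}^6\varphi^2d\g\ge1/4$, while $P(2-P)\ge P(12)$ for $\alpha<t\le6$. Treating $V(-t)$ in the same way, we find
\[
\gamma(f)+C\sigma\ge1+\kappa\alpha+c\alpha^2,\qquad\gamma(g)+C\sigma\ge1-\kappa\alpha .
\]
The bounded quantity $\Theta=\gamma(f)+\gamma(g)-2+2C\sigma$ therefore satisfies $\Theta\ge c\alpha^2$ and $\gamma(f)-1\le\Theta+\kappa\alpha$. It follows that $c_0(\gamma(f)-1)_+^2\le\Theta$ for an absolute constant $c_0$, which proves the lemma.
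\end{proof}

Next we attach to each density a quantity that measures its size at scale $r$. The computation is that of \cite{ACF}, with the variable coefficients handled as in \cite{GL}.

\begin{lemma}\label{lem h}
For each $w=w_i$ there is a positive, non decreasing, locally absolutely continuous function $h=h_i$ on $(0,3]$ such that
\begin{equation}\label{freq}
\frac{rh'(r)}{h(r)}\ge\min\{\gamma(w(r\,\cdot)),3\}\qquad\text{for a.e.\ }r
\end{equation}
and, for $0<r\le s\le3$,
\begin{equation}\label{hcomp}
\fint_{\partial B_r}w^2\le C\fint_{\partial B_s}w^2,\qquad C^{-1}\Big(\fint_{B_r}w^2\Big)^{1/2}\le h(r)\le C\sup_{B_{2r}}w .
\end{equation}
\end{lemma}

\begin{proof}
With $\nu=x/|x|$, let
\[
H(r)=r^{1-n}\int_{\partial B_r}w^2A\nu\cdot\nu,\qquad
I(r)=r^{2-n}\int_{\partial B_r}wA\nabla w\cdot\nu=r^{2-n}\int_{B_r}\big(A\nabla w\cdot\nabla w+w\LL w\big).
\]
Then $I\ge0$. Since $\div(Ax/|x|^n)=O(|x|^{1-n})$, the divergence theorem for the field $w^2Ax/|x|^n$ on annuli gives $rH'=2I+O(r)H$. In particular $H'\ge-CH$, which is the first inequality in \eqref{hcomp}.

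Let $J=2I+(n-2)H$, $\hat w=w(r\,\cdot)$ and $\gamma=\gamma(\hat w)$. As $w\LL w\ge0$,
\[
rJ'\ge2r^{3-n}\int_{\partial B_r}A\nabla w\cdot\nabla w-CrJ\ge\frac{2\|\nabla\hat w\|^2}{1+Cr}-CrJ .
\]
On the other hand,
\[
\|\nabla\hat w\|^2=\|\partial_\nu\hat w\|^2+\gamma(\gamma+n-2)\|\hat w\|^2\ge\gamma\big(2\|\hat w\|\|\partial_\nu\hat w\|+(n-2)\|\hat w\|^2\big).
\]
Since $A=\mathrm{Id}+O(r)$ and $\gamma\|\hat w\|\le\|\nabla\hat w\|$, this yields $\gamma J\le(1+Cr)\|\nabla\hat w\|^2$. Hence $rJ'/J\ge2\min\{\gamma,3\}-2C'r$, and $h=e^{C'r}\sqrt J$ satisfies \eqref{freq}.

The lower bound for $h$ follows from $H\le Ch^2$ and the first inequality in \eqref{hcomp}. For the upper bound, let $\eta$ be a standard cut-off function between $B_r$ and $B_{2r}$. As $\LL(w^2)\ge0$, we have $2I(r)\le r^{2-n}\int w^2\LL\eta\le C\sup_{B_{2r}}w^2$.
\end{proof}

We now pass to the discrete scales $r_k=e^{-k}$. For $k\ge-1$ we define the slopes, the overlaps and the fluxes by
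\[
a^i_k=\frac{h_i(r_k)}{r_k},\qquad O^{ij}_k=\fint_{B_{r_k/2}}w_iw_j,\qquad\theta^{ij}_k=b_{ij}\,r_k\,O^{ij}_k,\qquad\theta^i_k=\sum_j\theta^{ij}_k .
\]
They satisfy
\begin{equation}\label{basic}
a^i_{k+1}\le e\,a^i_k,\qquad a^i_{-1}+a^i_0\le Cm_i,\qquad\theta^{ij}_k\le K\theta^{ji}_k,\qquad\theta^i_k\le Ca^i_k .
\end{equation}
To get the last inequality, test the lower bound in \eqref{ineq2} with a cut-off function $\eta$ between $B_{r_k/2}$ and $B_{r_k}$, and use $|\LL\eta|\le Cr_k^{-2}$ and \eqref{hcomp}.

To any positive sequence $(a_k)_{k\ge0}$ we associate
\begin{equation}\label{xy}
x_k=\log a_k,\qquad\psi_k=\Psi(x_k-x_{k+1}),\qquad y_k=x_k+\sum_{0\le l<k}\psi_l .
\end{equation}
We write $x^i_k$ and $y^i_k$ when $a_k=a^i_k$. We say that $k\ge-1$ is \emph{active} for the pair $(i,j)$ if
\[
O^{ij}_l\le e^{-(k-l)/2}\,O^{ij}_k\qquad\text{for all }-1\le l\le k .
\]
From now on $\rho=e^{-1/8}$.

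\begin{lemma}\label{lem pair}
There is $E_0>0$ such that, if $k\ge0$ is active for $(i,j)$, then $l\mapsto y^i_l+x^j_l-E_0\rho^{k-l}$ is non increasing on $\{0,\dots,k\}$.
\end{lemma}

\begin{proof}
Let $0\le l<k$ and $r\in[r_{l+1},r_l]$, and put $\eps(r)=\eps(w_i(r\,\cdot),w_j(r\,\cdot))$. By the Cauchy--Schwarz inequality and \eqref{hcomp}, we have $(O^{ij}_k)^2\le C\fint_{\partial B_r}w_i^2\fint_{\partial B_r}w_j^2$. Since $r_l\le r_{l-1}/2$, it follows that
\[
\int_{r_{l+1}}^{r_l}\eps(r)\frac{dr}r\le C\,\frac{O^{ij}_{l-1}}{O^{ij}_k}\le Ce^{-(k-l)/2}.
\]
Let $\mathcal N_i=rh_i'/h_i$. By \eqref{freq}, Lemma \ref{lem FH} and the observations after its statement,
\[
(1-\mathcal N_i)+\Psi(\mathcal N_i-1)+(1-\mathcal N_j)\le C\eps(r)^{1/4}.
\]
We integrate against the probability measure $dr/r$ on $[r_{l+1},r_l]$. The integral of $1-\mathcal N_i$ is $x^i_{l+1}-x^i_l$. Jensen's inequality, applied on both sides, gives
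\[
(y^i_{l+1}-y^i_l)+(x^j_{l+1}-x^j_l)\le C\rho^{k-l}.
\]
It suffices to take $E_0=C/(\rho^{-1}-1)$.
\end{proof}

\subsection*{Delayed records}
Given a real sequence $(z_k)_{k\ge0}$ and $E>0$, we define
\begin{equation}\label{record}
\Phi_k=\max_{0\le l\le k}\big(z_l-E\rho^{k-l}\big),\qquad\pi_k=\rho^{k-\ell(k)},
\end{equation}
where $\ell(k)$ is the largest index at which the maximum is attained. Clearly $z_k-E\le\Phi_k\le z_{\ell(k)}$. We will use twice the fact that adding a non decreasing function cannot decrease the largest maximum point.

\begin{lemma}\label{lem rec}
We have $\Phi_{k+1}-\Phi_k\ge E(1-\rho)\pi_k$, $\ell(k+1)\ge\ell(k)$ and $\pi_{k+1}\ge\rho\pi_k$. If $z_k-z_{k-1}\le1$, then also $\Phi_k-\Phi_{k-1}\le(1+E)\pi_k$.
\end{lemma}

\begin{proof}
In passing from $k$ to $k+1$, the function to be maximized increases by $E(1-\rho)\rho^{k-l}$, which is increasing in $l$. This gives the first three assertions. If $\ell(k)<k$, testing $\Phi_{k-1}$ with $l=\ell(k)$ gives $\Phi_k-\Phi_{k-1}\le E(\rho^{-1}-1)\pi_k$. If $\ell(k)=k$, testing it with $l=k-1$ gives $\Phi_k-\Phi_{k-1}\le1=\pi_k$.
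\end{proof}

The next lemma is a statement about sequences only. It says that a slope can become large only if a comparable flux is present while its delayed record increases.

\begin{lemma}\label{lem seq}
Let $E,m>0$ and $C_1\ge1$, and let $\tau\ge0$ be an integer. Let $a_k>0$ and $g_k\ge0$, $k\ge0$, satisfy
\begin{itemize}
\item[(i)] $a_0\le C_1m$, $a_{k+1}\le e\,a_k$ and $g_k\le C_1a_k$ for all $k$;
\item[(ii)] $a_k\le C_1\big(m+\sum_{l\ge0}e^{-|k-l|/2}g_l\big)$ for $k<\tau$;
\item[(iii)] $a_l\le C_1e^{l-k}a_k$ for $\tau\le l\le k$.
\end{itemize}
Define $y_k$ by \eqref{xy}, define $\Phi_k,\pi_k$ by \eqref{record} with $z=y$, and set
\[
\chi_k=\pi_ke^{y_k-\Phi_k},\qquad F=\sum_{k:\ a_k\ge m}g_k\chi_k .
\]
Then
\[
\max_{k\le\tau}a_k+\sum_{k\ge\tau}g_k\le C(C_1,E)\,(m+F).
\]
\end{lemma}

\begin{proof}
In this proof the constants depend only on $C_1$ and $E$. The increments of $x$ and $y$ are at most $1$, and $y_l-y_k\le x_l-x_k$ for $l\le k$. For $0<\eta\le1$ and $t\in\R$ we have $t\le\eta+2\Psi(t)/(c_0\eta)$. Hence
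\begin{equation}\label{drop}
x_l-x_k\le\eta(k-l)+\frac2{c_0\eta}\sum_{l\le l'<k}\psi_{l'}\qquad\text{for }l\le k .
\end{equation}
Let $Z=\max\{m,a_0,\dots,a_{\tau-1}\}$. By (i), $a_\tau\le CZ$.

\smallskip
\noindent\textbf{Step 1) The tail.} Let $k\ge\tau$ be such that $a_k\ge e^{E+1}Z$. Since $-E\le y_{\ell(k)}-y_k\le x_{\ell(k)}-x_k$, we must have $\ell(k)\ge\tau$. Then (iii) gives
\[
-E\le y_{\ell(k)}-y_k\le\log C_1-(k-\ell(k)).
\]
Thus $k-\ell(k)\le C$ and $\Phi_k-y_k\le\log C_1$, so that $\chi_k\ge c$. The sum of $g_k$ over these indices is at most $CF$.

By (iii), the remaining indices $k\ge\tau$ are finite in number. If there are any, let $k^*$ be the largest. Then $\sum_{\tau\le k\le k^*}g_k\le Ca_{k^*}\le CZ$. Altogether
\begin{equation}\label{tail}
\sum_{k\ge\tau}g_k\le C(Z+F).
\end{equation}

It remains to show that $Z\le C(m+F)$. We may assume that $F\le Z$, so that $g_k\le C_2Z$ for all $k$, by (i) and \eqref{tail}. We may also assume that $Z\ge C_3m$, where $C_3>1$ is a large constant. It is chosen last, and no other constant depends on it. Then $Z=a_s$ for some $s<\tau$, and $x_l\le x_s$ for all $l\le s$.

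\smallskip
\noindent\textbf{Step 2) There is flux near a regular index.} Call $p\le s$ \emph{regular} if $x_l\le x_p+(p-l)/4$ for all $l\le p$. The index $s$ is regular. Fix an integer $R_0\ge1$ with $C_1^2\sum_{d>R_0}e^{-d/4}\le1/4$. We claim that for each $L>0$ there are $R(L)$ and $c(L)>0$ such that, if $p$ is regular, $x_p\ge x_s-L$ and $C_3\ge4C_1e^L$, then
\begin{equation}\label{flux}
g_l\ge c(L)Z\qquad\text{for some }l\ge0\text{ with }p-R_0\le l\le p+R(L).
\end{equation}
Indeed, consider (ii) at $k=p$. The term $C_1m$ is at most $a_p/4$. So is the contribution of $l<p-R_0$, by regularity and (i). So is the contribution of $l>p+R(L)$ if $R(L)$ is large, because $g_l\le C_2e^La_p$. The remaining terms add up to at least $a_p/4$, which proves the claim.

\smallskip
\noindent\textbf{Step 3) A window in which the record increases.} For $C_3$ large we have $s\ge x_s-x_0\ge R_0+1$. Let $k_1=s-R_0$. Then
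\[
\Phi_{k_1}\ge y_s-R_0-E\ge y_0+1-E=\Phi_0+1 .
\]
Let $k_0$ be the largest index with $\Phi_{k_0}\le\Phi_{k_1}-1$, and let $\mathcal I=\{k_0+1,\dots,k_1\}$. By Lemma \ref{lem rec},
\[
\sum_{k\in\mathcal I}\pi_k\ge\frac1{1+E}.
\]
For $k\in\mathcal I$ we have $y_{\ell(k)}\ge\Phi_k\ge y_s-L_0$, where $L_0=R_0+E+1$. Now $y_s-y_{\ell(k)}$ is the sum of the two non negative numbers $x_s-x_{\ell(k)}$ and $\sum_{\ell(k)\le l<s}\psi_l$. Setting $l_0=\ell(k_0+1)$, we obtain
\begin{equation}\label{window}
x_{\ell(k)}\ge x_s-L_0\quad\text{for }k\in\mathcal I,\qquad\sum_{l_0\le l<s}\psi_l\le L_0 .
\end{equation}
Let $k\in\mathcal I$ and $d=k-\ell(k)$. By \eqref{window}, and by \eqref{drop} with $\eta=1/d$ when $d\ge1$,
\[
\pi_k\,(x_s-x_k-L_0-1)_+\le Cd\rho^d\sum_{\ell(k)\le l<k}\psi_l\le C\sum_{l_0\le l<k}\rho^{(k-l)/2}\psi_l .
\]
The sum of the right hand side over $k\in\mathcal I$ is at most $CL_0$. By Chebyshev's inequality, there is a constant $L_1$ such that the set $\mathcal I'=\{k\in\mathcal I:x_k\ge x_s-L_1\}$ satisfies
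\begin{equation}\label{mass}
\sum_{k\in\mathcal I'}\pi_k\ge\frac1{2(1+E)} .
\end{equation}

\smallskip
\noindent\textbf{Step 4) Each $k\in\mathcal I'$ is followed by a regular index.} Let $L_2=L_1+16L_0/c_0$. Fix an integer $R_1\ge2R_0+8L_2$ and put $L=L_2+R_1/8$. We claim that for every $k\in\mathcal I'$ there is a regular $p$ with
\[
k+R_0\le p\le k+R_1\qquad\text{and}\qquad x_p\ge x_s-L .
\]
If $s\le k+R_1$ we take $p=s$. Otherwise, \eqref{drop} with $\eta=1/8$ and \eqref{window} give $x_{k+R_1}\ge x_s-L$. Let $p$ maximize $x_l+l/4$ over $0\le l\le k+R_1$. Then $p$ is regular and
\[
x_s\ge x_p\ge x_s-L+(k+R_1-p)/4 .
\]
Thus $x_p\ge x_s-L$ and $p\ge k+R_1-4L\ge k+R_0$, as claimed.

\smallskip
\noindent\textbf{Step 5) Conclusion.} Let $R_2=R_1+R(L)$. By Step 4 and \eqref{flux}, for each $k\in\mathcal I'$ there is $l\in[k,k+R_2]$ with $g_l\ge cZ$. Then $a_l\ge cZ/C_1$, which is at least $m$ if $C_3$ is large. Lemma \ref{lem rec} gives $\pi_l\ge\rho^{R_2}\pi_k$. Since $\ell(l)\le s+R_2$, we also have
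\[
\Phi_l-y_l\le x_{\ell(l)}-x_l\le x_s+R_2-x_l\le C .
\]
So the index $l$ contributes at least $cZ\pi_k$ to $F$. Each $l$ arises from at most $R_2+1$ values of $k$, and \eqref{mass} yields $F\ge cZ$.
\end{proof}

\subsection*{Summation over the components}
Let $g^{ij}_k=\theta^{ij}_k$ if $k$ is active for $(i,j)$, and $g^{ij}_k=0$ otherwise. Put $g^i_k=\sum_jg^{ij}_k$. Let $\Phi^i_k,\pi^i_k$ be given by \eqref{record} with $z=y^i$ and $E=2E_0$, and set
\[
\chi^i_k=\pi^i_ke^{y^i_k-\Phi^i_k},\qquad F_i=\sum_{k\ge0:\ a^i_k\ge\sqrt K\,m_i}g^i_k\chi^i_k .
\]

\begin{lemma}\label{lem grad}
For every $i$ we have $|\nabla w_i(0)|\le C(\sqrt K\,m_i+F_i)$.
\end{lemma}

\begin{proof}
Given $j$ and $k$, an index $l\in\{-1,\dots,k\}$ that maximizes $e^{-l/2}O^{ij}_l$ is active, and it satisfies $\theta^{ij}_k\le e^{-(k-l)/2}\theta^{ij}_l$. We sum over $j$ and drop the index $i$ from now on. This gives
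\begin{equation}\label{dead}
\theta_k\le\sum_{l=-1}^ke^{-(k-l)/2}g_l .
\end{equation}
By \eqref{basic}, $g_l\le Ca_l$, and in particular $g_{-1}\le Cm$.

The Green function of $\LL$ in $B_r$, $r\le6$, satisfies $0\le G(x,\xi)\le C|x-\xi|^{2-n}$ and $|\nabla_xG(x,\xi)|\le C|x-\xi|^{1-n}$, see \cite{GW}. Write $w=v-\int_{B_r}G(\cdot,\xi)\LL w(\xi)\,d\xi$, where $v\ge w$ solves $\LL v=0$ and equals $w$ on $\partial B_r$. The Harnack inequality and the interior gradient estimate for $v$ give
\[
\sup_{B_{2r/3}}w\le Cw(0)+C\int_{B_r}|\xi|^{2-n}\LL w,\qquad
|\nabla w(0)|\le\frac Cr\sup_{B_r}w+C\int_{B_r}|\xi|^{1-n}\LL w .
\]
By \eqref{ineq2}, $r_l\fint_{B_{r_l/2}}\LL w\le M(\theta_l+r_lm)$.

We use the first estimate with $r=3r_k\le r_{k-2}/2$, for $k\ge1$, and split the integral over annuli. With \eqref{hcomp} and \eqref{dead} we obtain
\begin{equation}\label{pot}
a_k\le C\Big(e^kw(0)+m+\sum_{l\ge k-2}e^{k-l}\theta_l\Big)\le C_*\Big(e^kw(0)+m+\sum_{l\ge0}e^{-|k-l|/2}g_l\Big).
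\end{equation}
The final bound also holds for $k=0$, by \eqref{basic}. We use the second estimate with $r=r_k/2$, noting that $\sup_{B_{r_k/2}}w\le Ch(r_k)$ by \eqref{locmax} and \eqref{hcomp}. For every $k\ge0$ we obtain
\begin{equation}\label{grad}
|\nabla w(0)|\le C\Big(a_k+m+\sum_{l\ge k}\theta_l\Big)\le C\Big(m+\max_{0\le l\le k}a_l+\sum_{l\ge k}g_l\Big).
\end{equation}

We may assume that $C_*$ is larger than the constant in \eqref{hcomp}. Since $w$ is continuous and $w(0)>0$, there is a first index $\tau\ge0$ with $h(r_\tau)\le2C_*w(0)$. For $k<\tau$, the term $C_*e^kw(0)$ in \eqref{pot} is less than $a_k/2$ and can be absorbed. For $\tau\le l\le k$ we have $h(r_l)\le2C_*w(0)\le Ch(r_k)$. Thus the hypotheses of Lemma \ref{lem seq} hold with $C_1=C_1(n,M)$, and they still hold when $m$ is replaced by $\sqrt K\,m$. We conclude by \eqref{grad} with $k=\tau$.
\end{proof}

Reciprocity is used only in the following last step.

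\begin{lemma}\label{lem sum}
We have $\sum_iF_i\le C\sqrt K\sum_jm_j$.
\end{lemma}

\begin{proof}
Let $\hat\Phi^j_k,\hat\pi^j_k$ be given by \eqref{record} with $z=-x^j$ and $E=E_0$. These sequences depend on $j$ only. Suppose that $k\ge0$ is active for $(i,j)$ and that $a^i_k\ge\sqrt K\,m_i$. By Lemma \ref{lem pair}, the sequence $\zeta_l=-x^j_l-y^i_l+E_0\rho^{k-l}$ is non decreasing on $\{0,\dots,k\}$. Moreover
\[
-x^j_l-E_0\rho^{k-l}=\big(y^i_l-2E_0\rho^{k-l}\big)+\zeta_l .
\]
Comparing the largest maximum points gives $\pi^i_k\le\hat\pi^j_k$. Comparing the maxima gives $\hat\Phi^j_k\le\Phi^i_k+\zeta_k$. Therefore
\begin{equation}\label{charge}
\chi^i_k\le e^{E_0}\,\frac{\hat\pi^j_k\,e^{-\hat\Phi^j_k}}{a^j_k}.
\end{equation}
Next, $\zeta_k\ge\zeta_0$ implies $a^i_ka^j_k\le e^{E_0}a^i_0a^j_0\le Cm_im_j$. As $e^{-\hat\Phi^j_k}\le e^{E_0}a^j_k$, the index $k$ belongs to
\[
\mathcal K_j=\big\{k\ge0:\ e^{-\hat\Phi^j_k}\le C'm_j/\sqrt K\big\}
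\]
for a suitable constant $C'$. By \eqref{charge} and the last two inequalities in \eqref{basic},
\[
\sum_iF_i\le CK\sum_j\sum_{k\in\mathcal K_j}\hat\pi^j_ke^{-\hat\Phi^j_k}\,\frac{\sum_i\theta^{ji}_k}{a^j_k}\le CK\sum_j\sum_{k\in\mathcal K_j}\hat\pi^j_ke^{-\hat\Phi^j_k}.
\]
Since $\hat\pi^j_k\le1$, Lemma \ref{lem rec} gives $\hat\pi^j_ke^{-\hat\Phi^j_k}\le C\big(e^{-\hat\Phi^j_k}-e^{-\hat\Phi^j_{k+1}}\big)$. The inner sum therefore telescopes and is at most $Cm_j/\sqrt K$.
\end{proof}

Lemmas \ref{lem grad} and \ref{lem sum} give \eqref{goal}. This completes the proof of Theorem \ref{thm local}, and with it that of Theorem \ref{thm main}.

\section{Optimality of the square root - Proof of Theorem \ref{thm sharp}}\label{sec sharp}

It suffices to treat $n=2$, since we can add variables on which the solutions do not depend. We will force one density to live essentially in a sector slightly wider than a half-plane, down to a small scale determined by $K$.

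Fix $K>1$ and a large integer $q$. In polar coordinates $(r,\vartheta)$, let
\[
\vartheta_0=\pi\Big(1-\frac1q\Big),\qquad S=\{r>0,\ |\vartheta|<\vartheta_0/2\},\qquad\sigma=\frac q{q-1},\qquad\alpha=\frac q{q+1}.
\]
Let $v_0=r^\sigma\cos(\sigma\vartheta)$ in $S$ and $v_0=0$ elsewhere. Let $w_0=r^\alpha\cos(\alpha(\vartheta-\pi))$ for $\vartheta_0/2\le\vartheta\le2\pi-\vartheta_0/2$ and $w_0=0$ in $S$. Both functions are continuous and non negative, and they are harmonic where positive. The rotation $\mathcal R$ of angle $\vartheta_0$ has finite order $Q\ge3$. We write $v^\pm=v\circ\mathcal R^{\pm1}$.

For $\beta>0$ consider
\begin{equation}\label{example}
\begin{cases}
\Delta v=\beta v\,(v^++v^-+w/K),\qquad\Delta w=\beta vw&\text{in }B_1\\
v=v_0,\qquad w=w_0&\text{on }\partial B_1 .
\end{cases}
\end{equation}
Freezing the potentials $\beta(v^++v^-+w/K)$ and $\beta v$ and solving the two linear problems defines a continuous compact map. It preserves the set of continuous pairs with values in $[0,1]$ that are even in $\vartheta$. By Schauder's theorem, \eqref{example} has a solution in this set, and this solution is positive and smooth in $B_1$. The $N=2Q$ functions $v\circ\mathcal R^k$ and $w\circ\mathcal R^k$, $0\le k<Q$, solve a system of the required form. Its matrix satisfies \eqref{recip}, and the total mass is at most $2\pi Q$.

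By Theorem \ref{thm local}, $(v,w)$ converges locally uniformly to a pair $(\bar v,\bar w)$ along a sequence $\beta\to+\infty$.

\begin{lemma}\label{lem ex}
Let $\varrho=K^{-1/(\sigma-\alpha)}$ and $L=1+\log(1/\varrho)$. Then $\bar w\ge w_0$ in $B_1$, and $\bar w(0)\le L\varrho^\alpha$.
\end{lemma}

\begin{proof}
Testing \eqref{example} with cut-off functions gives $\bar v\bar w=\bar v\bar v^\pm=0$. The functions $v$ and $w$ are subharmonic, while $w-Kv$ and $v-v^+-v^--w/K$ are superharmonic. If $\mathcal H$ denotes the harmonic extension from $\partial B_1$, it follows that
\[
\big(\mathcal H[w_0-Kv_0]\big)_+\le w\le\mathcal H[w_0],\qquad\big(\mathcal H[v_0-v_0^+-v_0^--w_0/K]\big)_+\le v\le\mathcal H[v_0].
\]
Since $v_0w_0=v_0v_0^\pm=0$, the limits are continuous on $\overline{B_1}$, with boundary values $v_0$ and $w_0$.

By evenness, on each ray of $\partial S$ the function $\bar v$ coincides with $\bar v^+$ or with $\bar v^-$, and so it vanishes there. By the maximum principle $\bar v=0$ in $B_1\setminus S$, and hence $\bar v^\pm=0$ in $B_1\cap S$.

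Let $\phi=\bar w-K\bar v$. This function is superharmonic, and it equals $\bar w$ outside $S$. Comparison in $B_1\setminus\overline S$ gives $\bar w\ge w_0$. Moreover $\phi$ is subharmonic in $B_1\cap S$, where it equals $-K(\bar v-\bar v^+-\bar v^--\bar w/K)$. It is also subharmonic in $\{\phi>0\}$, where it equals $\bar w$.

The Laplacian of $w_0-Kv_0$ is the measure on $\partial S$ with linear density $\alpha r^{\alpha-1}-K\sigma r^{\sigma-1}$, which is negative for $r\ge\varrho$. Let $\mathcal G\ge0$ be the Green potential in $B_1$ of the density $\alpha r^{\alpha-1}$ on $\partial S\cap B_\varrho$. Then $\phi_0=w_0-Kv_0+\mathcal G$ is continuous and superharmonic. It is non negative outside $S$ and equals $\phi$ on $\partial B_1$. The open set $\{\phi>\phi_0\}$ is contained in $S\cup\{\phi>0\}$, so $\phi-\phi_0$ is subharmonic in it. By the maximum principle this set is empty. In particular
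\[
\bar w(0)=\phi(0)\le\mathcal G(0)=\frac1\pi\int_0^\varrho\alpha r^{\alpha-1}\log\frac1r\,dr=\frac{\varrho^\alpha}\pi\Big(\log\frac1\varrho+\frac1\alpha\Big)\le L\varrho^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Let $r=(8L)^{1/\alpha}\varrho$. As $q\to\infty$ we have $\varrho\to0$, so $r<1/2$ for $q$ large. By Lemma \ref{lem ex},
\[
\fint_{\partial B_r}\bar w-\bar w(0)\ge\frac{r^\alpha}{\pi\alpha}-\frac{r^\alpha}8>\frac{r^\alpha}8 .
\]
The same strict inequality holds for $w$ when $\beta$ is large in the sequence. The function $W=\sum_kw\circ\mathcal R^k$ then satisfies $\fint_{\partial B_r}W-W(0)\ge Qr^\alpha/8$. Therefore
\[
\sup_{B_{1/2}}|\nabla W|\ge\frac Q8\,r^{\alpha-1}=\frac Q8\,(8L)^{-1/q}K^{\frac{q-1}{2q}}.
\]
Since $L\le1+q\log K$, the right hand side is at least $Q\sqrt K/9$ for $q$ large. The total mass is at most $2\pi Q$, so the theorem holds with $c(2)=1/(18\pi)$.
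\end{proof}

\end{document}
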